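\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbf s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title[Fillings, scalar curvature and a circle action]{Symplectic fillings, positive scalar curvature\\ and a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $4$--manifold with contact boundary, one of whose boundary components has a metric of positive scalar curvature. Lisca proved that the Kronheimer--Mrowka invariants of $X$ vanish unless $\partial X$ is connected and $b_2^+(X)=0$, and deduced the same constraints for symplectic fillings. We give a simpler proof. Keeping a neck of finite length, we add an auxiliary spinor to the monopole equations and deform them, by terms of order zero, to equations with a free circle symmetry. The proof uses no three-dimensional monopoles, moduli spaces over cylindrical ends, index formulas, Floer homology or symplectic caps.
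\end{abstract}

\keywords{Contact structures, monopole equations, positive scalar curvature, symplectic fillings}

\maketitle

\section{Introduction}

\subsection{Basic facts and earlier work on fillings}

A \emph{positive contact structure} on a closed oriented $3$--manifold is the kernel $\xi$ of a $1$--form $\theta$ with $\theta\wedge d\theta>0$. By a \emph{$4$--manifold with contact boundary} $(X,\xi)$ we mean a compact, connected, oriented $4$--manifold with such a structure on $\partial X$. A symplectic form on $X$ is \emph{compatible} if it is positive on $\xi$. When one exists, each component of $(\partial X,\xi)$ is called \emph{symplectically semi-fillable}.

Kronheimer and Mrowka \cite{KM} attached to $(X,\xi)$ an invariant $\SW_{(X,\xi)}$, which is non-zero if there is a compatible symplectic form. Lisca \cite{Li} proved a vanishing theorem for it in the presence of a boundary component $Y$ of positive scalar curvature, and so found the first oriented $3$--manifold with no semi-fillable contact structure. His proof stretches $X$ along $Y$ until it breaks. It studies the two limiting moduli spaces with the theory of \cite{MMR} and \cite[section 5]{KM}, and compares their dimensions using the Atiyah--Patodi--Singer theorem and an almost complex cap.

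Other routes to the consequence for fillings are now known. Ohta and Ono \cite{OO} treated links of simple singularities. Ozsv\'ath and Szab\'o \cite{OS} treated $L$--spaces using Floer homology; see also \cite{Ec}. The route which is shortest to describe closes up the filling with the caps of Eliashberg \cite{El} and Etnyre \cite{Et}. It then plays Taubes' theorem \cite{Ta} against the vanishing theorem for closed manifolds split along $Y$ (cf \cite[remark 6]{KMT} and \cite{Fr}). This moves the analysis of the broken neck into the theorem quoted, and adds the construction of the caps.

\subsection{Statement of results}

We give a direct proof of Lisca's vanishing theorem \cite[theorem 3.2]{Li}, restated below as theorem~\ref{t:vanish}. In particular we recover the following.

\begin{thm}[{\cite[theorem 1.4]{Li}}]\label{t:fill}
If $(X,\xi)$ has a compatible symplectic form and some component of $\partial X$ has a metric of positive scalar curvature, then $\partial X$ is connected and $b_2^+(X)=0$.
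\end{thm}

We recall Lisca's main application, with his deduction of it.

\begin{cor}[\cite{Li}]
The oriented boundary of the positive $E_8$ plumbing has no symplectically semi-fillable contact structure.
\end{cor}

\begin{proof}
A semi-filling would be negative definite with connected boundary. Gluing on the plumbing with its orientation reversed would give a closed definite $4$--manifold with a summand $-E_8$ in its intersection form, against Donaldson's theorem \cite{Do}.
\end{proof}

Our starting point is Witten's explanation of the vanishing theorem for connected sums \cite{Wi}. The spinor is small on a long neck, so changing its phase on one side is almost a symmetry, and a finite set with a free circle action is empty. We make this symmetry exact while the neck is still finite. We introduce a second spinor $\Psi$ on $\R\times Y$, subject to an invertible linear equation, so that the count of solutions is unchanged. Rotating the original spinor into $\Psi$ along the neck then splits the Dirac equation into two equations, one for each side.

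Two devices come from Bauer's connected sum theorem \cite{Ba}: switching off the quadratic term on the neck, and rotating one neck into another. That proof, and Iida's adaptation of it to contact boundaries \cite{Ii}, are the closest earlier work. They concern $Y=S^3$ and rotate the connection forms as well as the spinors. To control the forms, Bauer uses positive Ricci curvature and weighted Fredholm theory. The new point here is to rotate only the spinors, coupling $\Psi$ to a pull-back of the connection on the neck. The connection is never cut, so flat connections on $Y$ and $b_1(Y)$ play no role. The deformation is of order zero, so there is no index to compute.

Section~\ref{s:prelim} states the foundational results we take from \cite{KM}, none of which involves positive scalar curvature, and proves an estimate on the conical end. Section~\ref{s:main} introduces the deformation, bounds its solutions by the maximum principle and Stokes' theorem, and proves the two theorems.

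\section{Preliminaries}\label{s:prelim}

We first recall how zeros are counted (see eg \cite{CMS}). Let $\cF$ be a smooth Fredholm section of index zero of a Hilbert bundle over a Hilbert manifold, with oriented determinant line and compact zero set. Choose sections $e_1,\dots,e_k$ spanning the cokernel at every zero. Near $\cF^{-1}(0)\times\{0\}$, the pairs $(z,v)$ with $\cF(z)=\sum v_ie_i(z)$ form an oriented $k$--manifold. The \emph{Euler number} of $\cF$ is the degree over $0$ of the projection $(z,v)\mapsto v\in\R^k$. It is the signed number of zeros if these are transverse, and it is invariant under homotopies whose total zero set is compact.

\emph{The Euler number vanishes if $\cF$ is equivariant for a smooth circle action which is free near the zero set.} Indeed, the $e_i$ can then be chosen equivariant. The projection is constant on orbits, so all its points are critical, and its degree is zero by Sard's theorem.

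Now let $(X,\xi)$ be a $4$--manifold with contact boundary. Following \cite{KM}, put $X^+=X\cup Z$, where $Z=[1,\infty)\times\partial X$ has radial coordinate $r$, and write $Z_T=\{r\ge T\}$. On $Z$ there is a conical metric compatible with the symplectic form $\omega_0=d\lambda$, where $\lambda=\frac12r^2\theta$. These determine a $\Spin^c$ structure $(W^+,W^-,\rho)$, a unit spinor $\Phi_0$ and a spin connection $A_0$, with
\[
\rho(\omega_0)\Phi_0=-2i\Phi_0,\qquad D_{A_0}\Phi_0=0,\qquad \langle\nabla_{A_0}\Phi_0,\Phi_0\rangle=0 .
\]
We write $F_A$ for the curvature induced by a spin connection $A$ on $\det W^+$, and $s$ for the scalar curvature. By homogeneity, $s$, $F_{A_0}$ and $\nabla_{A_0}\Phi_0$ tend to zero as $r\to\infty$.

Let $\Spin^c(X,\xi)$ be the set of extensions of this $\Spin^c$ structure to $X^+$, up to isomorphism. Fix one, $\s$, and extend the metric, $A_0$ and $\Phi_0$. Fix $l\geq5$. Let $\cC$ be the space of pairs $(A,\Phi)$ with $a=A-A_0$ and $\Phi-\Phi_0$ in $L^2_l$, and $\cG$ the group of maps $u\colon X^+\to S^1$ with $1-u\in L^2_{l+1}$. Thus $F_A=F_{A_0}+2\,da$. If $q(\Phi)$ is the traceless part of $\Phi\otimes\Phi^*$, the monopole equations are
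\begin{equation}\label{e:SW}
\rho(F_A^+)-q(\Phi)=\rho(F_{A_0}^+)-q(\Phi_0)+\eta,\qquad D_A\Phi=0 .
\end{equation}
We shall make constant use of the Weitzenb\"ock formula
\begin{equation}\label{e:W}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac s4+\tfrac12\rho(F_A^+).
\end{equation}

Call $(A,\Phi)\in\cC$ a \emph{monopole on $Z$} if it solves \eqref{e:SW} on $Z$ with $\eta=0$. On $Z$ write $\Phi=\alpha\Phi_0+\beta$ with $\beta\perp\Phi_0$, and $\nabla_a\alpha=d\alpha+a\alpha$. Squaring the equation $2\rho(d^+a)=q(\Phi)-q(\Phi_0)$ and taking the trace gives
\begin{equation}\label{e:alg}
16\,|d^+a|^2=\tfrac12(1-|\Phi|^2)^2+2|\beta|^2 .
\end{equation}
The energy density of \cite{KM} is therefore comparable to
\[
e=|\nabla_a\alpha|^2+|\nabla_A\beta|^2+|da|^2 .
\]
We use the following three results.

\begin{enumerate}
\item[(A)] \cite[sections 2 and 3]{KM} The group $\cG$ acts freely and $\cC/\cG$ is a Hilbert manifold. Equations \eqref{e:SW} define a Fredholm section over it, with orientable determinant line and compact zero set. If the index $d(\s)$ is non-zero, then $\SW_{(X,\xi)}(\s)=0$ by definition. Otherwise $\SW_{(X,\xi)}(\s)$ is the Euler number, for any extension of the metric and any smooth, compactly supported $\eta$.

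\item[(B)] \cite[theorem 1.1]{KM} A compatible symplectic form $\omega$ determines an element $\s_\omega\in\Spin^c(X,\xi)$ with $\SW_{(X,\xi)}(\s_\omega)=\pm1$.

\item[(C)] (\cite[proposition 3.15]{KM}; see \cite[proposition 3.11]{IT} for the statement on the end alone.) Given $T$, $K$ and $E$, there are $C,\epsilon>0$ such that every monopole on $Z$ with $|\Phi|\le K$ and $\int_{Z_T}e\le E$ satisfies $\int_{Z_r}e\le C\exp(-\epsilon r)$ for all $r\ge T$.
\end{enumerate}

We use (C) in its customary gauge-fixed form (cf \cite[corollary 2.2.10]{MR}). By interior estimates, $1-|\alpha|^2$, $\beta$, $\nabla_a\alpha$ and their covariant derivatives decay exponentially. Apply an element of $\cG$ which makes $\alpha$ positive for large $r$. Then $a$, $\Phi-\Phi_0$ and their derivatives decay exponentially on some $Z_{T'}$, where $T'$ and the bounds depend only on $T$, $K$ and $E$. Every monopole on $Z$ is bounded and has finite energy, so it has such a gauge. This justifies the integrations by parts on $Z$ below.

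The first estimate in the next proposition is the computation behind \cite[lemma 3.17]{KM}, which goes back to \cite{Ta}. The second uses an identity familiar from the theory of vortices.

\begin{prop}\label{p:cone}
There is $T$, and for each $K$ a constant $C$, such that every monopole on $Z$ with $|\Phi|\le K$ satisfies, with $y=\|da\|_{L^2(Z)}$,
\begin{gather}
\int_{Z_T}\big(|\nabla_a\alpha|^2+|\nabla_A\beta|^2\big)+\int_Z|d^+a|^2\le C(1+y),\label{e:cone1}\\
\Big|\int_Z da\wedge F_{A_0}\Big|\le C(1+y)^{3/2}.\label{e:cone2}
\end{gather}
\end{prop}

\begin{proof}
Let $\chi$ be a cut-off function supported in $Z_{T-1}$ and equal to $1$ on $Z_T$. Put $\tilde\alpha=\chi\alpha$, $\tilde\beta=\chi\beta$ and $S=\frac s4+\frac12\rho(F_{A_0}^+)$. Since $D_{A_0}\Phi_0=0$, formula \eqref{e:W} gives
\[
(\nabla_A^*\nabla_A+S)(\tilde\alpha\Phi_0)=(\nabla_a^*\nabla_a\tilde\alpha)\Phi_0-2\,\nabla_a\tilde\alpha\cdot\nabla_{A_0}\Phi_0 ,
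\]
and the last term is orthogonal to $\Phi_0$. Applying \eqref{e:W} to $\chi\Phi$, we obtain
\begin{multline*}
\int|d\chi|^2|\Phi|^2=\int|D_A(\chi\Phi)|^2
=\int\Big(|\nabla_a\tilde\alpha|^2+|\nabla_A\tilde\beta|^2+\chi^2\langle\rho(d^+a)\Phi,\Phi\rangle\Big)\\
+\int\Big(\langle S\tilde\beta,\tilde\beta\rangle-4\operatorname{Re}\langle\nabla_a\tilde\alpha\cdot\nabla_{A_0}\Phi_0,\tilde\beta\rangle\Big).
\end{multline*}
Fix $T$ so large that the last integrand is at most $\frac12(|\nabla_a\tilde\alpha|^2+|\tilde\beta|^2)$ in absolute value. By \eqref{e:alg}, $|\tilde\beta|^2\le8\chi^2|d^+a|^2$. The equation $q(\Phi)=2\rho(d^+a)+q(\Phi_0)$ gives
\[
\langle\rho(d^+a)\Phi,\Phi\rangle=8|d^+a|^2-i*(da\wedge\omega_0).
\]
Also $|\int\chi^2da\wedge\omega_0|=|\int d(\chi^2)\wedge\lambda\wedge da|\le Cy$. Hence
\[
\int\Big(\tfrac12|\nabla_a\tilde\alpha|^2+|\nabla_A\tilde\beta|^2+4\chi^2|d^+a|^2\Big)\le C(1+y).
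\]
This proves \eqref{e:cone1}, because $|d^+a|$ is bounded in terms of $K$ on $Z\setminus Z_T$.

From \eqref{e:alg} and \eqref{e:cone1} we get $\int_Z(1-|\tilde\alpha|^2)^2\le C(1+y)$. Now wedge the identity
\[
da=(1-|\tilde\alpha|^2)\,da-\overline{\nabla_a\tilde\alpha}\wedge\nabla_a\tilde\alpha+d\big(\overline{\tilde\alpha}\,\nabla_a\tilde\alpha\big)
\]
with the bounded closed form $F_{A_0}$ and integrate over $Z$. The three terms contribute at most $C(1+y)^{1/2}y$, at most $C(1+y)$, and zero. This proves \eqref{e:cone2}.
\end{proof}

\section{Proofs of the main results}\label{s:main}

Let $Y$ be a component of $\partial X$ with a metric of positive scalar curvature, scaled so that $s\ge6$. Write $N_c=[-c,c]\times Y$, with the product metric and first coordinate $t$. Give $X$ a metric for which a collar of $Y$ contains a neck $N_R$, $R\ge5$, with $t$ increasing towards $Y$. Take $A_0$ to be pulled back from $Y$ on the neck. The slice $t=0$ cuts $X^+$ into $X_{\rm in}$ and $X_{\rm out}$, the latter containing the cone over $Y$. Choose the following smooth data:
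\begin{itemize}
\item a function $\kappa\colon X^+\to[0,1]$ supported in $N_R$ and equal to $1$ on $N_{R-1}$;
\item a section $\zeta$ of $i\mathfrak{su}(W^+)$ equal to $0$ on $N_R$ and to $\rho(F_{A_0}^+)-q(\Phi_0)$ on $Z$;
\item a closed real $2$--form $\mu$ with compact support in $X_{\rm in}\setminus(N_R\cup Z)$.
\end{itemize}
Outside $N_{R-1}$, all of these data and the metric are independent of $R$.

The first deformation switches off the quadratic term on the neck. For $\sigma\in[0,1]$, consider the equations
\begin{equation}\label{e:one}
\rho(F_A^+-i\mu^+)=(1-\sigma\kappa)\,q(\Phi)+\zeta,\qquad D_A\Phi=0
\end{equation}
on $\cC$. At $\sigma=0$ they are \eqref{e:SW} for a compactly supported $\eta$.

For the second deformation, choose a smooth $f\colon\R\to[-2,2]$ with $0\le f'\le1$, such that $f(t)=t$ for $|t|\le1$ and $f'(t)=0$ for $|t|\ge2$. Let $p=f\times\mathrm{id}\colon\R\times Y\to N_2$. Extend $W^\pm$ and $A_0$ from the neck to $\R\times Y$ by translation. To a connection $A=A_0+a$ on $X^+$ we associate the connection
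\[
A'=A_0+p^*a\quad\text{on }\R\times Y .
\]
Then $A'=A$ on $N_1$, and $F_{A'}=p^*F_A$, so $|F_{A'}|\le\max_{N_2}|F_A|$. By the trace theorem, $p^*$ maps $L^2_k(N_2)$ boundedly to $L^2_{k-1}([t,t+1]\times Y)$, uniformly in $t$. Hence $D_{A'}\colon L^2_l\to L^2_{l-1}$ is bounded and depends smoothly on $A$, and $u\in\cG$ acts on both spaces as multiplication by $u\circ p$.

Let $\cC'$ be the space of triples $(A,\Phi,\Psi)$ with
\[
(A,\Phi)\in\cC,\qquad \max_{N_2}|F_A|<1,\qquad \Psi\in L^2_l(\R\times Y;W^+).
\]
For such $A$ we have $\frac s4+\frac12\rho(F_{A'})\ge\frac12$ on both $W^+$ and $W^-$. By \eqref{e:W}, its counterpart for $D_{A'}D_{A'}^*$, and elliptic regularity,
\begin{equation}\label{e:inv}
D_{A'}\colon L^2_l\to L^2_{l-1}\quad\text{is invertible.}
\end{equation}
Choose a smooth function $\gamma(t)$ equal to $0$ for $t\le-\frac12$ and to $\frac\pi2$ for $t\ge\frac12$. For $\tau\in[0,1]$, consider the $\cG$--equivariant equations on $\cC'$
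\begin{equation}\label{e:two}
\begin{cases}
\rho(F_A^+-i\mu^+)=(1-\kappa)\,q(\Phi)+\zeta&\text{on }X^+,\\
D_A\Phi+\tau\rho(d\gamma)\Psi=0&\text{on }X^+,\\
D_{A'}\Psi-\tau\rho(d\gamma)\Phi=0&\text{on }\R\times Y.
\end{cases}
\end{equation}
They make sense because $d\gamma$ is supported in $N_1$, which lies in both manifolds. On $N_1$ put
\begin{equation}\label{e:rot}
\begin{pmatrix}\Phi_1\\ \Phi_2\end{pmatrix}
=\begin{pmatrix}\cos\tau\gamma&\sin\tau\gamma\\-\sin\tau\gamma&\cos\tau\gamma\end{pmatrix}
\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}.
\end{equation}
By the Leibniz rule, the same matrix carries the left sides of the last two equations in \eqref{e:two} to $D_A\Phi_1$ and $D_A\Phi_2$.

In the next three lemmas, a \emph{solution} is a solution either of \eqref{e:one}, in which case we set $\Psi=0$, or of \eqref{e:two}, in which case we set $\sigma=1$. Every solution is a monopole on $Z$.

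\begin{lem}\label{l:sup}
There is a constant $K_\mu$, independent of $R$, $\sigma$ and $\tau$, such that every solution has $|\Phi|,|\Psi|\le K_\mu$. If $\Phi$ vanishes on the support of $\mu$, this holds with the constant $K_0$ belonging to $\mu=0$.
\end{lem}

\begin{proof}
Let $\Delta=d^*d$. Wherever $D_A\Phi=0$, formula \eqref{e:W} and the curvature equation give
\[
\Delta|\Phi|^2\le-|\Phi|^2\ \text{ on }N_R,\qquad
\Delta|\Phi|^2\le\tfrac12(K^2-|\Phi|^2)|\Phi|^2\ \text{ elsewhere},
\]
for some $K=K_\mu\geq1$. Away from the support of $\mu$ we may take $K=K_0$. So at such points $|\Phi|$ has no local maximum larger than $K$. As $|\Phi|\to1$ at infinity, this settles the case of \eqref{e:one}.

For \eqref{e:two}, let $w=|\Phi|^2+|\Psi|^2$ on $N_2$, and let $M=\max_{N_1}w$. The argument just given shows that $|\Phi|^2\le\max(M,K^2)$ everywhere. Where $d\gamma=0$ we have $\Delta|\Psi|^2\le-|\Psi|^2$, and $\Psi\to0$ at infinity, so $|\Psi|^2\le M$ everywhere.

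On $N_1$ we have $w=|\Phi_1|^2+|\Phi_2|^2$, with both spinors harmonic. Thus $\Delta w\le-w$ on all of $N_2$. Comparing $w$ with a multiple of $\cosh t$, we find
\[
M\le\frac{\cosh1}{\cosh2}\,\max_{\partial N_2}w\le\frac{2\cosh1}{\cosh2}\,\max(M,K^2).
\]
Since $2\cosh1<\cosh2$, it follows that $M\le K^2$.
\end{proof}

The next inequality has two uses: it bounds the curvature, and it will exclude fixed points of the circle action. Put
\[
G=iF_A+\mu,\qquad x^2=\|G\|^2_{L^2(X)}+4\|da\|^2_{L^2(Z)},\qquad m(\mu)=\int_X(iF_{A_0}+\mu)^2,
\]
with $x\geq0$. The number $m(\mu)$ is independent of $R$, since its integrand vanishes on the neck.

\begin{lem}\label{l:energy}
For each $K$ there is a constant $C(K)$, independent of $\mu$, $R$, $\sigma$ and $\tau$, such that every solution with $|\Phi|\le K$ satisfies
\[
x^2+2m(\mu)\le C(K)\big(1+(1-\sigma)R\big).
\]
\end{lem}

\begin{proof}
We have $G=(iF_{A_0}+\mu)+2i\,da$, so $G^2-(iF_{A_0}+\mu)^2$ has integral zero over $X^+$ by Stokes' theorem. That is,
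\[
\int_XG^2+\int_Z(2i\,da)^2=m(\mu)+4\int_Zda\wedge F_{A_0}.
\]
A real $2$--form $\nu$ satisfies $*(\nu\wedge\nu)=2|\nu^+|^2-|\nu|^2$. Therefore
\[
x^2+m(\mu)=2\|G^+\|^2_{L^2(X)}+8\|d^+a\|^2_{L^2(Z)}-4\int_Zda\wedge F_{A_0}.
\]
By the curvature equation, the first term on the right is at most $C(1+(1-\sigma)R)$. By proposition~\ref{p:cone}, the other two add up to at most $C(1+x)^{3/2}\le\frac12x^2+C'$. The constants $C$ and $C'$ depend only on $K$.
\end{proof}

\begin{lem}\label{l:compact}
Fix $\mu$. For $R$ large enough:
\begin{enumerate}
\item every solution with $\sigma=1$ has $|F_A|\le\frac12$ on $N_2$;
\item the solution sets of \eqref{e:one} in $[0,1]\times\cC/\cG$ and of \eqref{e:two} in $[0,1]\times\cC'/\cG$ are compact.
\end{enumerate}
\end{lem}

\begin{proof}
(1) When $\sigma=1$, lemmas~\ref{l:sup} and~\ref{l:energy} bound $x$ independently of $R$. On $N_{R-1}$ the form $G=iF_A$ is closed and anti-self-dual, hence harmonic: $\partial_t^2G=\Delta_YG$. Thus $n(t)=\int_{\{t\}\times Y}|G|^2$ satisfies
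\[
n''=2\|\partial_tG\|^2+2\langle\Delta_YG,G\rangle\ge0 .
\]
The value of a convex function at the midpoint of an interval is at most its mean. So $n(t)\le x^2/(2R-8)$ for $|t|\le3$. The interior estimate for harmonic forms on $N_3$ now gives (1) for large $R$.

(2) Fix such an $R$ and take a sequence of solutions whose parameters converge. We pass to subsequences freely. By lemmas~\ref{l:sup} and~\ref{l:energy}, the spinors are uniformly bounded and $da$ is bounded in $L^2(X^+)$. By \eqref{e:cone1}, $\int_{Z_T}e$ is bounded. So by (C), after applying elements of $\cG$, the pairs $(A,\Phi)$ converge in $L^2_l$ on some $Z_{T'}$.

On the compact manifold $V=X\cup\{r\le T'+3\}$, choose gauge transformations $v_j$ making the forms $a$ coclosed and bounded in $L^2_1$. Since $A'=A$ on $N_1$, the equations are then an elliptic system for $(a,\Phi,\Psi|_{N_1})$. Its terms involving $d\gamma$ are linear, of order zero, and supported in the interior of $N_1$. The usual bootstrap applies: locally the spinors are bounded in $L^4_1$, then $a$ in $L^4_2$, and so on. Hence the pairs $v_j(A,\Phi)$ converge smoothly in the interior of $V$.

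On the band $T'+1\le r\le T'+2$ we now have convergence in both gauges, so we may assume that the $v_j$ converge there. For a fixed large $j_0$ and $j\geq j_0$, the map $v_jv_{j_0}^{-1}$ is close to $1$ on the band. Cutting off its logarithm there gives elements of $\cG$ after which $(A,\Phi)$ converges in $\cC$. In the case of \eqref{e:two}, the limit has $\max_{N_2}|F_A|<1$ by (1), and $\Psi=\tau D_{A'}^{-1}\big(\rho(d\gamma)\Phi\big)$ converges by \eqref{e:inv}.
\end{proof}

\begin{thm}[{\cite[theorem 3.2]{Li}}]\label{t:vanish}
Let $(X,\xi)$ be a $4$--manifold with contact boundary, and let $Y$ be a component of $\partial X$ with a metric of positive scalar curvature. If $\partial X\ne Y$ or $b_2^+(X)>0$, then $\SW_{(X,\xi)}(\s)=0$ for every $\s\in\Spin^c(X,\xi)$.
\end{thm}

\begin{proof}
We may assume that $d(\s)=0$. If $\partial X\neq Y$, take $\mu=0$. Otherwise $b_2^+(X)>0$, so we can choose $\mu$ with $\int_X\mu^2>0$. After multiplying it by a large constant, we have
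\begin{equation}\label{e:mu}
2m(\mu)>C(K_0),
\end{equation}
with the constants of lemmas~\ref{l:sup} and~\ref{l:energy}. Having chosen $\mu$, fix $R$ as in lemma~\ref{l:compact}.

\smallskip
\emph{The deformations preserve the count.} The terms involving $\sigma$ and $\tau$ have order zero and compact support, so they change the linearizations by compact operators. Thus \eqref{e:one} is a homotopy of Fredholm sections of index zero over $\cC/\cG$. At $\tau=0$ the linearization of \eqref{e:two} is block triangular. Its diagonal blocks are the linearization of \eqref{e:one} at $\sigma=1$ and the invertible operator $D_{A'}$. So \eqref{e:two} is a homotopy of Fredholm sections of index zero over $\cC'/\cG$. We carry the orientation of the determinant line along both homotopies. By lemma~\ref{l:compact}(2), each preserves the Euler number.

At $\tau=0$ the third equation of \eqref{e:two} cuts out $\Psi=0$ transversally. The first two are then \eqref{e:one} at $\sigma=1$, restricted to an open set which contains all its solutions by lemma~\ref{l:compact}(1). So these two sections have the same Euler number. By (A), $\SW_{(X,\xi)}(\s)$ is therefore the Euler number of \eqref{e:two} at $\tau=1$.

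\smallskip
\emph{At $\tau=1$ there is a circle symmetry.} By \eqref{e:rot}, the pair $(\Phi_1,\Phi_2)$ equals $(\Phi,\Psi)$ for $t\le-\frac12$ and $(\Psi,-\Phi)$ for $t\ge\frac12$. These formulas extend $\Phi_1$ and $\Phi_2$ to spinors on
\[
X_{\rm in}\cup\big([0,\infty)\times Y\big)\qquad\text{and}\qquad\big((-\infty,0]\times Y\big)\cup X_{\rm out}
\]
respectively. We use $(A,\Phi_1,\Phi_2)$ as coordinates on $\cC'$, and make the same change for negative spinors. The last two equations of \eqref{e:two} become separate Dirac equations for $\Phi_1$ and $\Phi_2$, for the connections obtained by joining $A$ to $A'$. The first equation involves the spinors only outside $N_{R-1}$, and there only through $q(\Phi_1)$ or $q(\Phi_2)$. So the system is equivariant under $\Phi_1\mapsto e^{i\varphi}\Phi_1$.

To preserve the condition at infinity, choose a smooth function $h$ equal to $0$ on $N_R\cup X_{\rm out}$ and to $1$ on the cones over $\partial X\setminus Y$. Composing with the gauge transformation $e^{-i\varphi h}$ gives the action
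\[
\varphi\cdot(A,\Phi_1,\Phi_2)=\big(A+i\varphi\,dh,\ e^{i\varphi(1-h)}\Phi_1,\ \Phi_2\big)
\]
of $\R$ on $\cC'$, where $h=0$ on the half-cylinder. It commutes with $\cG$, and $\varphi=2\pi$ acts as $e^{-2\pi ih}\in\cG$. The same holds for the corresponding action on the target of the equations. We obtain a circle action on $\cC'/\cG$ for which our section is equivariant.

\smallskip
\emph{The action is free near the solutions.} Suppose that $u\in\cG$ carries $\varphi\cdot(A,\Phi_1,\Phi_2)$ back to $(A,\Phi_1,\Phi_2)$. Comparing connections shows that $ue^{-i\varphi h}$ is constant. The constant is $1$, because $u\to1$ on the cone over $Y$. Hence $e^{i\varphi}\Phi_1=\Phi_1$, and the action is free on the open set where $\Phi_1\not\equiv0$.

This set contains every solution. If $\partial X\ne Y$, then $|\Phi_1|\to1$ on the other cones. If $\partial X=Y$ and a solution has $\Phi_1\equiv0$, then $\Phi$ vanishes on the support of $\mu$. Lemma~\ref{l:sup} gives $|\Phi|\le K_0$, and lemma~\ref{l:energy} gives $2m(\mu)\le C(K_0)$, contradicting \eqref{e:mu}. The Euler number is therefore zero.
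\end{proof}

\begin{proof}[Proof of theorem~\ref{t:fill}]
By (B), $\SW_{(X,\xi)}$ is not identically zero. So theorem~\ref{t:vanish} excludes both a second boundary component and $b_2^+(X)>0$.
\end{proof}

\begin{thebibliography}{MMR}

\bibitem[Ba]{Ba} S Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004) 21--40

\bibitem[CMS]{CMS} K Cieliebak, I Mundet i Riera, D\,A Salamon, \emph{Equivariant moduli problems, branched manifolds, and the Euler class}, Topology 42 (2003) 641--700

\bibitem[Do]{Do} S\,K Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$--manifold topology}, J. Differential Geom. 26 (1987) 397--428

\bibitem[Ec]{Ec} M Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. 20 (2020); arXiv:1808.06564

\bibitem[El]{El} Y Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004) 277--293

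\bibitem[Et]{Et} J\,B Etnyre, \emph{On symplectic fillings}, Algebr. Geom. Topol. 4 (2004) 73--80

\bibitem[Fr]{Fr} K\,A Fr\o yshov, \emph{Monopoles over $4$--manifolds containing long necks, I}, Geom. Topol. 9 (2005) 1--93

\bibitem[Ii]{Ii} N Iida, \emph{A Bauer--Furuta type refinement of Kronheimer--Mrowka's invariant for $4$--manifolds with contact boundary}, Algebr. Geom. Topol. 21 (2021); arXiv:1906.07938

\bibitem[IT]{IT} N Iida, M Taniguchi, \emph{Seiberg--Witten Floer homotopy contact invariant}, Studia Sci. Math. Hungar. 58 (2021); arXiv:2010.02132

\bibitem[KM]{KM} P\,B Kronheimer, T\,S Mrowka, \emph{Monopoles and contact structures}, Invent. Math. 130 (1997) 209--255

\bibitem[KMT]{KMT} D Kotschick, J\,W Morgan, C\,H Taubes, \emph{Four-manifolds without symplectic structures but with non-trivial Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995) 119--124

\bibitem[Li]{Li} P Lisca, \emph{Symplectic fillings and positive scalar curvature}, Geom. Topol. 2 (1998) 103--116

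\bibitem[MMR]{MMR} J\,W Morgan, T\,S Mrowka, D Ruberman, \emph{The $L^2$--moduli space and a vanishing theorem for Donaldson polynomial invariants}, International Press (1994)

\bibitem[MR]{MR} T\,S Mrowka, Y Rollin, \emph{Legendrian knots and monopoles}, Algebr. Geom. Topol. 6 (2006) 1--69

\bibitem[OO]{OO} H Ohta, K Ono, \emph{Simple singularities and topology of symplectically filling $4$--manifold}, Comment. Math. Helv. 74 (1999) 575--590

\bibitem[OS]{OS} P Ozsv\'ath, Z Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004) 311--334

\bibitem[Ta]{Ta} C\,H Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994) 809--822

\bibitem[Wi]{Wi} E Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994) 769--796

\end{thebibliography}

\end{document}
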